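# A short diagonal proof of Cody's theorem on the Ramsey hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cody determined the exact stage at which the Ramsey hierarchies over two indescribability ideals become equal. We give a short proof. A diagonal argument shows that a proper ideal has at most one *rank*, and a single induction shows that $\mathcal R^\gamma(\Pi^1_\beta(\kappa))$ has rank $\beta+1+2\cdot\gamma$. The theorem then reduces to ordinal arithmetic.

## 1. Introduction

Let $\kappa$ be an uncountable cardinal. Ideals on $\kappa$ are assumed to contain $[\kappa]^{<\kappa}$. An ideal $J$ is *proper* if $\kappa\notin J$, and we write $J^+=P(\kappa)\setminus J$.

Feng's *Ramsey operator* [7] is defined as follows: $S\in\mathcal R(J)^+$ if and only if every regressive $f:[S]^{<\omega}\to\kappa$ has a homogeneous set $H\subseteq S$ in $J^+$. Here *regressive* means that $f(a)<\min a$ for nonempty $a$ with $\min a>0$, and *homogeneous* means that $f$ is constant on each $[H]^n$. The iterates are $\mathcal R^0(J)=J$ and $\mathcal R^{\gamma+1}(J)=\mathcal R(\mathcal R^\gamma(J))$, with unions at limits.

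For $\beta<\kappa$, let $I_\beta=\Pi^1_\beta(\kappa)$ be the ideal of sets that are not $\Pi^1_\beta$-indescribable in the sense of Bagaria [1]. Let $I_{-1}=[\kappa]^{<\kappa}$.

**Theorem** (Cody [3, Theorem 1.2]). *Let $-1\le\beta_0<\beta_1<\kappa$, let $\sigma$ be the order type of $[\beta_0,\beta_1)$, and let $\alpha=\sigma\cdot\omega$. If $\mathcal R^\alpha(I_{\beta_1})$ is proper, then $\alpha$ is the least ordinal such that*
$$\mathcal R^\alpha(I_{\beta_0})=\mathcal R^\alpha(I_{\beta_1}).$$

### Previous work

Cody's proof builds on Baumgartner [2], Feng [7], and Sharpe and Welch [10]. It treats finite and infinite $\sigma$ separately, and it uses four groups of results.

1. Homogeneity yields indescribability. This goes through Feng's characterization of $\mathcal R$ by $(\omega,S)$-sequences [3, Proposition 2.8, Lemma 2.20].
2. The successor iterates are generated by pre-Ramsey ideals together with indescribability ideals [3, Theorem 6.1, Corollary 6.2, Theorem 7.2].
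3. The iterated ideals are definable, uniformly at $\kappa$ and at smaller cardinals [3, Lemma 5.1].
4. A positive union of positive sets is positive, by transfinite induction. A minimal counterexample argument then shows that the cardinals whose own ideal is improper form a positive set [3, Lemmas 3.1, 3.2]. This set separates the two hierarchies.

Cody and Holy [5] extend the theory to indices below $\kappa^+$ and to other operators. They retain pre-operators, expressibility results, and the two lemmas in item 4. Cody and White [6] study two-cardinal versions of the hierarchies.

### What is new

The new ingredient is Lemma 1: *if a proper ideal contains $I_\rho$, then its positive sets are not $\Pi^1_\rho$-definable.* Its proof takes a few lines and applies to arbitrary ideals. It is a diagonal argument in the style of Cantor and Tarski. Related undefinability results for the nonstationary ideal are surveyed in [9].

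This lemma replaces item 4, and it makes definability necessary only at $\kappa$ itself. Item 2 is not needed at all. The resulting proof uses no ideals on smaller cardinals, no pre-Ramsey operator, no normality theorem and no $(\omega,S)$-sequences. It treats all $\sigma$ at once.

Two older ideas remain, and both are proved here. Lemma 2 is Baumgartner's reflection argument [2], extended to transfinite levels in [3]; we obtain it directly from one colouring. The quantifier count in Proposition 3 goes back to [10] and [3].

## 2. Notation and background

The hypothesis of the theorem makes $\kappa$ a Ramsey cardinal, so **from now on $\kappa$ is inaccessible**.

If $J$ is an ideal, so is $\mathcal R(J)$: colourings witnessing that two disjoint sets lie in $\mathcal R(J)$ combine into a witness for their union. It is immediate that $J\subseteq\mathcal R(J)$ and that $\mathcal R$ is monotone. By induction on $\delta$, we have $\mathcal R^\delta(\mathcal R^\gamma(J))=\mathcal R^{\gamma+\delta}(J)$.

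Bagaria's formula classes are defined as follows.

- The $\Pi^1_0$ and $\Sigma^1_0$ formulas are those with only first-order quantifiers.
- A $\Pi^1_{\eta+1}$ formula is $\forall\vec X\,\psi$, where $\psi$ is $\Sigma^1_\eta$ and $\vec X$ is a finite tuple of second-order variables.
- For limit $\lambda$, a $\Pi^1_\lambda$ formula is $\bigwedge_{\eta<\lambda}\varphi_\eta$, where $\varphi_\eta$ is $\Pi^1_\eta$ and there are finitely many free variables in all.
- The $\Sigma$ classes are defined dually.

Up to logical equivalence, negation interchanges $\Pi^1_\eta$ and $\Sigma^1_\eta$. Conjunction or disjunction with a first-order formula preserves each class, since that formula can be pushed inside.

Our *sentences* may have finitely many parameters $A\subseteq V_\kappa$; as usual, these can be coded into one. When a sentence is evaluated in $V_\xi$, each parameter $A$ is read as $A\cap V_\xi$. By definition, $S\in I_\beta^+$ if and only if every $\Pi^1_\beta$ sentence true in $V_\kappa$ is true in $V_\xi$ for some $\xi\in S$.

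A family of subsets of $\kappa$ is *$\Pi^1_\rho$-definable* if it equals $\{S\subseteq\kappa: V_\kappa\models\varphi(S)\}$ for some $\Pi^1_\rho$ formula $\varphi$, with parameters allowed.

We use two standard facts, due to Lévy for finite indices [8, §6] and to Bagaria in general [1, §4]; see also [4].

**(F1)** The $I_\beta$, for $-1\le\beta<\kappa$, form a $\subseteq$-increasing chain of possibly improper ideals, and $I_0=\mathrm{NS}_\kappa$.

**(F2)** $I_\beta^+$ is $\Pi^1_{\beta+1}$-definable.

Neither fact involves the Ramsey operator, and [3] also takes both as known. For completeness, the appendix proves their transfinite cases.

Say that $J$ *reflects* a sentence if, whenever the sentence is true in $V_\kappa$, every $S\in J^+$ contains a $\xi$ such that it is true in $V_\xi$. Thus, for $\eta\ge 0$, we have $I_\eta\subseteq J$ exactly when $J$ reflects all $\Pi^1_\eta$ sentences. Put $I_{<\rho}=\bigcup_{-1\le\eta<\rho}I_\eta$. Then:
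$$\text{if }\rho>0\text{ and }I_{<\rho}\subseteq J,\text{ then }J\text{ reflects all }\Sigma^1_\rho\text{ sentences.}\tag{1}$$
For successor $\rho$, take the existential witnesses as parameters. For limit $\rho$, take a true disjunct. It is $\Sigma^1_\eta$ for some $\eta<\rho$, and a dummy quantifier makes it $\Pi^1_{\eta+1}$.

## 3. Two lemmas

In this section $J$ is an ideal on $\kappa$ and $0\le\rho<\kappa$.

**Lemma 1.** *If $J$ is proper and $I_\rho\subseteq J$, then $J^+$ is not $\Pi^1_\rho$-definable.*

*Proof.* Suppose that the $\Pi^1_\rho$ formula $\varphi$ defines $J^+$. Define $D\subseteq\kappa$ by recursion on $\xi$:
$$\xi\in D\iff V_\xi\models\neg\varphi(D\cap\xi).$$
The ideal $J$ reflects all $\Pi^1_\rho$ sentences. It also reflects all $\Sigma^1_\rho$ sentences, by (1) if $\rho>0$ and trivially if $\rho=0$.

If $D\in J^+$, then $\varphi(D)$ holds in $V_\kappa$ and reflects to some $\xi\in D$. If $D\in J$, then $\neg\varphi(D)$ holds in $V_\kappa$. Since $J$ is proper, $\kappa\setminus D\in J^+$, so $\neg\varphi(D)$ reflects to some $\xi\notin D$. Both cases contradict the definition of $D$. ∎

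**Lemma 2.** *If $I_{<\rho}\subseteq J$, then $I_{\rho+1}\subseteq\mathcal R(J)$.*

*Proof.* Suppose that $S\in I_{\rho+1}$ and $S\in\mathcal R(J)^+$. Take a sentence $\forall\vec X\,\psi(\vec X)$, with $\psi$ in $\Sigma^1_\rho$ and parameters $\vec A$, that holds in $V_\kappa$ and fails in $V_\xi$ for all $\xi\in S$. For each $\xi\in S$, choose $\vec X_\xi$ with $V_\xi\models\neg\psi(\vec X_\xi)$, and let
$$M_\xi=(V_\xi,\in,\vec A\cap V_\xi,\vec X_\xi).$$

List as $\langle\chi_\nu:\nu<\kappa\rangle$ all first-order statements in the language of these structures, with constants from $V_\kappa$. Since $\kappa$ is inaccessible, there is a club $C$ of nonzero limit ordinals $\xi$ such that the $\chi_\nu$ with $\nu<\xi$ are exactly the statements with constants from $V_\xi$. Define $f$ on $[S]^{<\omega}$ as follows.

- If $\xi\notin C$, let $f(\{\xi\})=\sup(C\cap\xi)$.
- If $\xi<\zeta$ are in $C$ and $M_\xi\not\prec M_\zeta$, let $f(\{\xi,\zeta\})=\nu+1$, where $\nu<\xi$ is least such that $M_\xi$ and $M_\zeta$ disagree about $\chi_\nu$.
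- Let all other values be $0$.

This function is regressive, so it has a homogeneous set $H\subseteq S$ in $J^+$. Removing a bounded set, we may assume that $\min H\ge\min C$.

On singletons, $f$ takes each nonzero value only boundedly often. So its value on $[H]^1$ is $0$, which gives $H\subseteq C$. Its value on $[H]^2$ is also $0$, because three structures cannot pairwise disagree about one statement.

Thus $\langle M_\xi:\xi\in H\rangle$ is an elementary chain. Its union has the form $(V_\kappa,\in,\vec A,\vec X)$, where $\vec X\cap V_\xi=\vec X_\xi$ for all $\xi\in H$. Now $\psi(\vec X)$ holds in $V_\kappa$. It therefore holds in $V_\xi$ for some $\xi\in H$, by elementarity if $\rho=0$ and by (1) if $\rho>0$. This contradicts the choice of $\vec X_\xi$. ∎

## 4. Ranks and the proof of the theorem

**Definition.** An ideal $J$ *has rank* $\rho<\kappa$ if $I_{<\rho}\subseteq J$ and $J^+$ is $\Pi^1_\rho$-definable.

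**A proper ideal has at most one rank.** Indeed, if $J$ had ranks $\rho<\rho'$, then $I_\rho\subseteq J$ and $J^+$ would be $\Pi^1_\rho$-definable, contrary to Lemma 1.

Below, $2\gamma$ denotes the ordinal product $2\cdot\gamma$. In particular $2\lambda=\lambda$ for limit $\lambda$.

**Proposition 3.** *For $-1\le\beta<\kappa$ and $\gamma<\kappa$, the ideal $\mathcal R^\gamma(I_\beta)$ has rank $(\beta+1)+2\gamma$.*

*Proof.* Write $J_\gamma=\mathcal R^\gamma(I_\beta)$ and $\rho_\gamma=(\beta+1)+2\gamma$. By induction on $\gamma$, we show that $I_{<\rho_\gamma}\subseteq J_\gamma$ and construct a $\Pi^1_{\rho_\gamma}$ definition $\varphi_\gamma$ of $J_\gamma^+$. All the $\varphi_\gamma$ will have the same parameters.

The case $\gamma=0$ is (F1) and (F2).

At a successor step, Lemma 2 gives $I_{<\rho_\gamma+2}=I_{\rho_\gamma+1}\subseteq J_{\gamma+1}$. Let $\varphi_{\gamma+1}(S)$ be
$$\forall f\,\exists H\,\bigl[f\text{ is regressive on }[S]^{<\omega}\ \to\ \bigl(H\subseteq S\text{ is homogeneous for }f\ \wedge\ \varphi_\gamma(H)\bigr)\bigr].$$
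Apart from $\varphi_\gamma$, everything inside the brackets is first-order. So this formula is $\Pi^1_{\rho_\gamma+2}$.

At a limit $\gamma$, the ordinals $\rho_\delta$ for $\delta<\gamma$ increase strictly to $\rho_\gamma$. Taking unions gives $I_{<\rho_\gamma}\subseteq J_\gamma$. Let $\varphi_\gamma=\bigwedge_{\delta<\gamma}\varphi_\delta$. With tautologies inserted at the unused levels, this formula is $\Pi^1_{\rho_\gamma}$. ∎

**Proof of the Theorem.** Write $\beta_1+1=(\beta_0+1)+\tau$. Then $1+\tau=\sigma+1$, so $\tau$ is $\sigma$ or $\sigma+1$. Hence $\tau\cdot\omega=\alpha<\kappa$.

*The ideals agree at $\alpha$.* By Proposition 3, the ideal $\mathcal R^\tau(I_{\beta_0})$ has rank $(\beta_0+1)+2\tau>\beta_1$, so it contains $I_{\beta_1}$. Since $\tau+\alpha=\alpha$,
$$\mathcal R^\alpha(I_{\beta_0})\subseteq\mathcal R^\alpha(I_{\beta_1})\subseteq\mathcal R^{\tau+\alpha}(I_{\beta_0})=\mathcal R^\alpha(I_{\beta_0}).$$

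*They do not agree earlier.* Suppose that $\mathcal R^\gamma(I_{\beta_0})=\mathcal R^\gamma(I_{\beta_1})$ for some $\gamma<\alpha$. This ideal is contained in $\mathcal R^\alpha(I_{\beta_1})$, so it is proper and has only one rank. By Proposition 3,
$$(\beta_0+1)+2\gamma=(\beta_0+1)+\tau+2\gamma.$$
Cancelling on the left gives $2\gamma=\tau+2\gamma$. Iterating, we get $2\gamma\ge\tau\cdot n$ for every $n<\omega$. Hence $2\gamma\ge\alpha=2\alpha$, which contradicts $\gamma<\alpha$. ∎

## Appendix: the standard facts at transfinite levels

We verify (F1) and (F2) for $\beta=\lambda+n$, where $\lambda<\kappa$ is a limit ordinal and $n<\omega$. The argument is a partial truth definition.

**A truth formula.** Consider infinitary second-order formulas in $V_\kappa$ with finitely many free variables and with negations pushed to the atoms. The *height* of a formula is the well-founded rank of its tree of subformulas. A *$\lambda$-conjunction* is a conjunction of formulas of height less than $\lambda$, and a *$\lambda$-disjunction* is defined dually. By induction, $\Pi^1_\eta$ and $\Sigma^1_\eta$ formulas have height less than $\eta+\omega$. So every $\Pi^1_\lambda$ formula is a $\lambda$-conjunction.

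Work in $V_\xi$ for a limit $\xi\le\kappa$. An *instance* is a formula in $V_\xi$ together with values for its free variables, coded as a subset of $V_\xi$. Its *children* are the instances of its immediate subformulas that occur in Tarski's truth clause for it.

Call an instance *conjunctive* if it is a conjunction, a universal formula or a true literal. Otherwise call it *disjunctive*. A conjunctive instance is true when all its children are true, and a disjunctive instance is true when some child is true.

The following condition $\theta(p,q,r)$ is first-order:

> If $p$ is disjunctive, then $r$ is a child of $p$. If $p$ is conjunctive and $q$ is a child of $p$, then $r=q$.

Let $T_0$ be a tautology, let
$$T_{\delta+1}(p)=\forall q\,\exists r\,\bigl(\theta(p,q,r)\wedge T_\delta(r)\bigr),$$
and take conjunctions at limits. Induction on $\delta$ shows that:

- $T_\delta$ is $\Pi^1_{2\delta}$;
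- every true instance satisfies $T_\delta$;
- no false instance of height less than $\delta$ satisfies $T_\delta$.

A false instance of a $\lambda$-conjunction has a false child of height less than some $\delta<\lambda$, so it fails $T_{\delta+1}$. Hence, for every instance $p$ of a $\lambda$-conjunction,
$$p\text{ is true}\iff T_\lambda(p)\iff\forall q\,\bigl(q\text{ is a child of }\neg p\to\neg T_\lambda(q)\bigr).\tag{2}$$

Thus a $\lambda$-conjunction $\psi$ is equivalent both to a $\Pi^1_\lambda$ formula and to a $\Pi^1_{\lambda+1}$ formula, with the codes of $\psi$ and $\neg\psi$ as extra parameters. The dual statement holds for $\lambda$-disjunctions. These equivalences hold in $V_\kappa$ and in $V_\xi$ for all sufficiently large limit $\xi<\kappa$. That suffices for reflection, because a first-order sentence with a parameter can say that $\xi$ is a limit ordinal above a given bound.

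**Proof of (F1).** Prefixing quantifiers to (2) or its dual turns each $\Pi^1_{\lambda+n}$ sentence into an equivalent $\Pi^1_{\lambda+n+1}$ sentence. So $I_{\lambda+n}\subseteq I_{\lambda+n+1}$. Padding with tautologies gives $I_\eta\subseteq I_\lambda$ for $0\le\eta<\lambda$. Together with the classical finite case, this shows that the chain is increasing.

Each $I_\beta$ is clearly closed under subsets. To conjoin two $\Pi^1_{\lambda+n}$ sentences, rename their variables and merge their $n$ quantifier blocks. The conjunction of the two remaining formulas is again a $\lambda$-conjunction (by regrouping) or a $\lambda$-disjunction (by distributivity). By (2), the result is equivalent to a $\Pi^1_{\lambda+n}$ sentence. So $I_{\lambda+n}$ is closed under finite unions.

**Proof of (F2).** Given a $\Pi^1_\beta$ formula $\varphi(A)$, code each of its $n$ leading quantifier blocks by one variable. Evaluate the remaining formula by $T_\lambda$ or its dual, using (2). This gives a single $\Pi^1_\beta$ formula $U$ such that $U(\varphi,A)$ is equivalent to $\varphi(A)$ in $V_\kappa$, for all such $\varphi$ and all $A\subseteq V_\kappa$. Then $S\in I_\beta^+$ if and only if $V_\kappa$ satisfies
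$$\forall\varphi\,\forall A\,\bigl[\varphi\text{ is not such a formula}\ \vee\ \neg U(\varphi,A)\ \vee\ \exists\xi\in S\ \bigl(V_\xi\models\varphi(A\cap V_\xi)\bigr)\bigr].$$
The first and last disjuncts are first-order over $V_\kappa$, with parameter $\beta$, and the middle one is $\Sigma^1_\beta$. Since $V_\kappa\subseteq P(V_\kappa)$, both initial quantifiers can be taken to be second-order. So the definition is $\Pi^1_{\beta+1}$. ∎
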